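# Exact self-consistency and covariance of light-front quark models: arbitrary spin and the uniqueness of the type-II correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we prove that the standard and the covariant light-front quark model are self-consistent and covariant in the type-II scheme for mesons of arbitrary spin, any local one-body current and any rotationally symmetric radial wave function. At every tensor rank, the spurious $\omega$-dependent terms and the zero-mode terms are total derivatives along curves of constant invariant mass, and they integrate to zero on each curve. The relation $[\mathcal Q]_{\rm SLF}=[\mathcal Q]_{\rm val.}=[\mathcal Q]_{\rm full}$ is therefore exact for decay constants and transition form factors, and it extends to time-like momentum transfer. We also prove a converse: the two-point covariance conditions of all ranks are equivalent to one differential equation for the vertex function. For each of the usual wave functions, this equation singles out $M\to M_0$ as the only admissible replacement. In the type-I scheme, it excludes every exponentially decreasing wave function that can be used with either constituent as the spectator.

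## 1 INTRODUCTION

The standard light-front (SLF) quark model [1] expresses hadronic matrix elements through wave functions (WFs) of on-shell constituents. Its results can depend on the light-like vector $\omega$ that defines the light front [2]. The covariant light-front (CLF) quark model [3–5] starts instead from a Feynman loop and separates the $\omega$-dependent terms into $B$ and $C$ functions. Zero modes remove the $C$ functions, but the $B$ functions remain. They violate covariance and make, for example, the vector decay constant depend on the polarization $\lambda$.

The outcome depends on how the loop is matched to the quark model. The vertex function is taken to be

$$
\chi=\frac{1}{\sqrt{2N_c}}\sqrt{\frac{\bar x}{x}}\,\frac{\psi}{\hat M_0},\qquad \bar x=1-x. \tag{1}
$$

The meson mass $M$ is then replaced by the constituent invariant mass $M_0$, either only in the vertex operator (type-I) or throughout the integrand (type-II), as proposed by Choi and Ji [6]. Chang, Li, Li, Su and Yang [7] tested both schemes with Gaussian WFs on the $P$, $V$ and $A$ decay constants and the $P\to P$ form factors. They found that the spurious terms vanish numerically in the type-II scheme, and that

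$$
[\mathcal Q]_{\rm SLF}=[\mathcal Q]_{\rm val.}\doteq[\mathcal Q]_{\rm full}.\qquad\text{(type-II)} \tag{2}
$$

Here "val." denotes the valence part of the CLF result, and $\doteq$ denotes numerical equality. The tests were later repeated for $P\to V$, $V\to V$ and $P\to T$ transitions and for tensor currents [8–10].

Analytic results exist in particular channels. Arifi, Choi, Ji, Oh and others [11] traced the consistency of the $P$ and $V$ decay constants to the rotational symmetry of the WF. Choi [12] recently proved that two extractions of the $P\to P$ form factor $f_-$ agree, and constructed a contour for its time-like continuation. He noted that this agreement does not by itself establish full covariance. Much earlier, Melikhov [13] related light-front overlaps to double spectral representations, and the change of variables behind that relation is one of our tools. To our knowledge, no previous work treats the $B$ functions and zero modes at all ranks, or determines all schemes in which the $B$ functions vanish. We address both questions.

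This paper is organized as follows. Section 2 sets up the two models and the zero-mode rule at arbitrary rank. Section 3 proves Eq. (2) as an exact identity, continues it to time-like momentum transfer, and derives the converse. Section 4 is a summary.

## 2 THEORETICAL FRAMEWORK

### 2.1 SLF quark model

For constituent masses $m_{1,2}>0$, let

$$
t=k_\perp^2,\qquad s=M_0^2=\frac{t+\bar x m_1^2+xm_2^2}{x\bar x},\qquad \hat M_0^2=s-(m_1-m_2)^2. \tag{3}
$$

In the rest frame of the free pair, the constituents have energies $E_{1,2}=[s\pm(m_1^2-m_2^2)]/(2M_0)$ and momentum $\kappa=\sqrt{E_1^2-m_1^2}$. A rotationally symmetric radial WF has the form $\psi=\sqrt{\partial k_z/\partial x}\,\varphi(\kappa)$, with $\partial k_z/\partial x=E_1E_2/(x\bar xM_0)$. Equation (1) then becomes

$$
\chi=\frac{\Phi(s)}{x},\qquad \Phi=\frac{\varphi}{\hat M_0}\sqrt{\frac{E_1E_2}{2N_cM_0}}. \tag{4}
$$

The function $\varphi$ is arbitrary, provided the integrals below converge absolutely.

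The spin-orbital WF is $\bar u\,\Gamma_M v/(\sqrt2\hat M_0)$. We allow $\Gamma_M$ to be any Lorentz-covariant polynomial in the constituent momenta, with coefficients depending on $M_0$, contracted with the polarization tensor of the pair. This includes the vertices of Refs. [5,7] and their analogues for any spin. The current may be any local quark bilinear, with or without derivatives.

Up to constant phases, the matrix elements for $M\to0$ and $M'\to M''$ are

$$
\mathcal A=N_c\int\frac{dx\,d^2k_\perp}{2(2\pi)^3}\frac{\chi}{\bar x}\,S_{\mathcal A},\qquad
\mathcal B=N_c\int\frac{dx\,d^2k'_\perp}{2(2\pi)^3}\frac{\chi'\chi''}{\bar x}\,S_{\mathcal B}. \tag{5}
$$

The traces $S$ arise from the helicity sums, with all constituents on shell. For $\mathcal B$ we write $P=p'+p''$ and $q=p'-p''$, and take $q^+=0$. Then $q^2=-q_\perp^2$ and $k''_\perp=k'_\perp-\bar xq_\perp$. The active masses are $m_1'$ and $m_1''$.

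### 2.2 CLF quark model

The valence part of the CLF result has the form (5) with the same traces [3,5]. Now only the spectator is on shell, and the active quark has $k_1^2-m_1^2=\hat N_1=x(M^2-s)$.

In the type-II scheme, $M\to M_0$ is applied at fixed $p^+$ and $p_\perp$ everywhere outside $\chi$. This includes the polarization tensors and the Lorentz structures used to extract an observable. It sets $\hat N_1=0$, so the valence and SLF integrands coincide. Hence $[\mathcal Q]_{\rm SLF}=[\mathcal Q]_{\rm val.}$ in every channel.

To include zero modes, one keeps $N_2=k_2^2-m_2^2$ as a symbol. Scalar products of the loop momentum with itself and with the meson momenta are expressed through the $N$'s. The trace becomes a sum of terms $N_2^{\,l}k_1^{\mu_1}\cdots k_1^{\mu_n}$ multiplied by external tensors. We call a function of the masses, $q^2$, the $\hat N_1$'s and the $M_0$'s a *scalar coefficient*. In the type-II scheme it depends only on $s$, or only on $(s',s'',q^2)$.

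All tensor ranks can be handled together by expanding $e^{u\cdot k_1}$ in an auxiliary vector $u$. For $\mathcal A$,

$$
k_1=xp+C\frac{\omega}{\omega\cdot p}+k_T,\qquad 2C=Z_2-N_2,\qquad Z_2=\hat N_1+m_1^2-m_2^2+(1-2x)M^2, \tag{6}
$$

where $k_T$ is orthogonal to $p$ and $\omega$, and $k_T^2=-t$. Put $u_p=u\cdot p$ and $w=u\cdot\omega/\omega\cdot p$. The azimuthal average of $e^{u\cdot k_1}$ is

$$
\mathcal G_{\mathcal A}=e^{xu_p+Cw}I_0(\sqrt{tU}),\qquad U=-u^2+2wu_p-M^2w^2. \tag{7}
$$

For $\mathcal B$, let $n$ be the unit space-like vector orthogonal to $P$, $q$ and $\omega$. Let $y$ be the component of $k'_\perp$ orthogonal to $q_\perp$. Then

$$
k_1'=A_1P+A_2q+C\frac{\omega}{\omega\cdot P}+yn,\qquad A_1=\frac x2,\qquad A_2=\frac x2-\frac{k'_\perp\cdot q_\perp}{q^2}, \tag{8}
$$

where

$$
C=Z_2-N_2,\qquad Z_2=\hat N_1'+m_1'^2-m_2^2+M'^2-(P^2+q\cdot P)A_1-(q^2+q\cdot P)A_2. \tag{9}
$$

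In the notation of Ref. [3], $A_{1,2}=A^{(1)}_{1,2}$ and $y^2=-A_1^{(2)}$. Define

$$
\sigma=\frac{q\cdot P}{q^2},\qquad \Lambda=P^2-\frac{(q\cdot P)^2}{q^2},
$$

and put $u_P=u\cdot P$, $u_q=u\cdot q$ and $w=u\cdot\omega/\omega\cdot P$. The rest of the integrand is even in $y$, so $e^{u\cdot k_1'}$ may be replaced by its even part,

$$
\begin{aligned}
\mathcal G_{\mathcal B}&=e^{A_1u_P+A_2u_q+Cw}\cosh(y\sqrt U),\\
U&=(u\cdot n)^2=-u^2+\frac{u_q^2}{q^2}+2w(u_P-\sigma u_q)-\Lambda w^2.
\end{aligned} \tag{10}
$$

We expand

$$
\mathcal G=\sum_{a,b,c,j}\Omega_{abcj}\,u_P^a\,u_q^b\,(-u^2)^c\,w^j, \tag{11}
$$

with $b=0$ and $u_P\to u_p$ for $\mathcal A$. Up to normalization, the coefficients with $j=0$ are the $A$ functions. Those with $1\le j\le a$ are the $B$ functions, and those with $j>a$ are the $C$ functions. Terms of higher order in $\omega$, which are usually omitted, are included.

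The zero-mode rule of Ref. [3] extends to all ranks as follows. Consider the monomials $x^aA_2^bY^cN_2^j$ with $j\ge1$, where $Y=t$ for $\mathcal A$ and $Y=y^2$ for $\mathcal B$. A monomial with $j\le a$ has no zero mode and is set to zero. Those with $j>a$ are replaced by $N_2$-independent expressions, chosen so that all $C$ functions vanish.

This rule has a unique solution. By Eqs. (7) and (10), $\Omega_{abcj}$ contains $x^aA_2^bY^cN_2^j$ with a nonzero numerical coefficient. Each of its other monomials has either a lower power of $N_2$, or the same power of $N_2$ and a lower power of $A_2$. The conditions are thus triangular in $(j,b)$. Induction shows that every replacement is a finite combination of the $C$ functions at $N_2=0$, with scalar coefficients. The first two steps give the known rules $N_2\to Z_2$ and $A_2N_2\to A_2Z_2+\sigma A_1^{(2)}$.

It follows that **every $\omega$-dependent coefficient and every zero-mode term is a combination, with scalar coefficients, of**

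$$
\Omega_{abcj}\big|_{N_2=0},\qquad j\ge1. \tag{12}
$$

We now show that each of these integrates to zero in the type-II scheme. From here on $N_2=0$.

## 3 Results and discussions

### 3.1 Decay constants

Treating $x$, $t$ and $C$ as independent variables, define

$$
\mathcal D=\partial_x+2C\,\partial_t-M^2\partial_C,\qquad
\mathcal H_{\mathcal A}=e^{xu_p+Cw}\sqrt{t/U}\;I_1(\sqrt{tU}). \tag{13}
$$

Since $(zI_1)'=zI_0$, we have $2\partial_t\mathcal H_{\mathcal A}=\mathcal G_{\mathcal A}$. Together with $I_0'=I_1$, this gives

$$
\partial_w\mathcal G_{\mathcal A}=C\,\mathcal G_{\mathcal A}+(u_p-M^2w)\mathcal H_{\mathcal A}=\mathcal D\mathcal H_{\mathcal A}. \tag{14}
$$

Comparing coefficients, each function (12) equals $\mathcal DH$ for a polynomial $H$ divisible by $t$. For example, $Z_2=\mathcal D(t)$ and $B_1^{(2)}=\mathcal D(xt/2)$.

In the type-II scheme we use $(x,s)$ as variables and call a set of fixed $s$ a *shell*. On it,

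$$
t=x\bar xs-\bar xm_1^2-xm_2^2,\qquad 2C=(1-2x)s+m_1^2-m_2^2. \tag{15}
$$

Thus $\partial_xt|_s=2C$ and $\partial_xC|_s=-s$, so $\mathcal D$ is the derivative with respect to $x$ at fixed $s$.

The shell is the interval between the two zeros $x_\pm=(E_1\pm\kappa)/M_0$ of $t$, which both lie in $(0,1)$. By Eq. (4), the measure is $\chi\,dx\,d^2k_\perp/\bar x=\pi\Phi(s)\,ds\,dx$. Therefore

$$
\int_{x_-}^{x_+}dx\;\Omega_{a0cj}=H\Big|_{x_-}^{x_+}=0,\qquad j\ge1.\qquad\text{(type-II)} \tag{16}
$$

Equation (16) leads to the following findings.

- Scalar coefficients and external tensors are constant on a shell. All zero-mode and spurious terms therefore vanish on each shell separately. In particular, the unphysical constants $g_V$ and $g_A$ of Ref. [7] are exactly zero for every $\varphi$.

- The SLF, valence and full traces have the same shell average $\langle S\rangle$, and it contains no $\omega$. Choose a basis $L_i$ of covariant structures and write $\langle S\rangle=\sum_i\Delta_i(s)L_i$. An *extraction* of the $j$-th constant is a linear combination $\Pi$ of current components and polarizations that is constant on each shell and satisfies $\Pi(L_i)=\delta_{ij}$. Every extraction gives $\Pi\langle S\rangle=\Delta_j$. The result is thus independent of the component, the polarization and the frame.

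- As an illustration, insert $\langle x\rangle=E_1/M_0$ and $\langle t\rangle=2\kappa^2/3$ into the $\lambda=\pm$ CLF formulas of Ref. [7]. The six expressions given there for each spin-1 decay constant all reduce to

$$
f_M=\frac{N_c}{4\pi^2}\int_{(m_1+m_2)^2}^\infty ds\,\frac{\kappa}{M_0}\,\Phi_M(s)K_M(s), \tag{17}
$$

where $\Phi_M=x\chi_M$ and

$$
K_V=\frac{\hat M_0^2(2M_0+m_1+m_2)}{3s},\quad
K_{^1\!A}=-\frac{2(m_1-m_2)\kappa^2}{3M_0},\quad
K_{^3\!A}=\frac{2[s-(m_1+m_2)^2]}{3M_0}.
$$

### 3.2 Transition form factors

For $\mathcal B$, define

$$
\mathcal D=C\,\partial_y+y\left(\partial_{A_1}-\sigma\partial_{A_2}-\Lambda\partial_C\right),\qquad
\mathcal H_{\mathcal B}=e^{A_1u_P+A_2u_q+Cw}\,\frac{\sinh(y\sqrt U)}{\sqrt U}, \tag{18}
$$

where $\mathcal D$ treats scalar coefficients as constants. Acting on the exponent, $\mathcal D$ gives $y(u_P-\sigma u_q-\Lambda w)=\tfrac12y\,\partial_wU$. Hence

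$$
\partial_w\mathcal G_{\mathcal B}=C\,\mathcal G_{\mathcal B}+\tfrac12\,y\,(\partial_wU)\,\mathcal H_{\mathcal B}=\mathcal D\mathcal H_{\mathcal B}. \tag{19}
$$

Each function (12) is again of the form $\mathcal DH$, with $H$ a polynomial.

This can be checked against the published formulas. The zero-mode rules above and the $B$ functions listed in Eqs. (45)–(47) of Ref. [9] read

$$
\begin{aligned}
Z_2&=\mathcal D(y), & A_2Z_2+\sigma A_1^{(2)}&=\mathcal D(yA_2),\\
B_1^{(2)}&=\mathcal D(yA_1), & B_2^{(3)}&=\mathcal D(yA_1A_2),\\
B_3^{(3)}&=\mathcal D(yA_1C), & B_1^{(4)}&=-\mathcal D(y^3A_1/3),\\
B_5^{(4)}&=\mathcal D(yA_1A_2C-\sigma y^3A_1/3). &&
\end{aligned} \tag{20}
$$

Now take the type-II scheme with $q^2<0$. A shell is a set of fixed $(s',s'')$. Because $q^+=0$, the replacement of the masses leaves $q^2$ unchanged. On a shell, $P$ and $q$ are fixed vectors, and

$$
\Lambda=2(s'+s'')-q^2-\frac{(s'-s'')^2}{q^2}>0.
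$$

The plane orthogonal to $P$ and $q$ is therefore space-like. It has the orthonormal basis

$$
n,\qquad e=\sqrt\Lambda\,\frac{\omega}{\omega\cdot P}-\frac{P-\sigma q}{\sqrt\Lambda}.
$$

The three mass-shell conditions fix $k_1'^2$, $k_1'\cdot P$ and $k_1'\cdot q$. Their solutions form a circle,

$$
k_1'=k_\parallel+r(e\cos\theta+n\sin\theta), \tag{21}
$$

where $k_\parallel$ is a combination of $P$ and $q$. Along the circle, $k_1'$ and $k_2$ remain time-like and future-directed. The *whole* circle thus lies in $0<x<1$.

Comparison with Eq. (8) gives $y=r\sin\theta$ and $C=\sqrt\Lambda\,r\cos\theta$, and hence

$$
\sqrt\Lambda\,\partial_\theta k_1'=y\Big(P-\sigma q-\Lambda\frac{\omega}{\omega\cdot P}\Big)+Cn .
$$

Reading off the components shows that $\mathcal D=\sqrt\Lambda\,\partial_\theta$.

It remains to find the measure. At fixed $x$, Eq. (3) gives

$$
\left|\frac{\partial(s',s'')}{\partial k'_\perp}\right|=\frac{4|y||q_\perp|}{x^2\bar x}.
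$$

Along the circle, $dx=2y\,d\theta/\sqrt\Lambda$. Therefore

$$
\frac{\chi'\chi''}{\bar x}\,dx\,d^2k'_\perp=\Phi'(s')\Phi''(s'')\,\frac{ds'\,ds''\,d\theta}{2\sqrt{-q^2\Lambda}}. \tag{22}
$$

This is the measure of the double spectral representation [13]; primes on $\Phi$ label the mesons. It is uniform in $\theta$, so

$$
\oint d\theta\;\Omega_{abcj}=\sqrt\Lambda\oint d\theta\,\partial_\theta H=0,\qquad j\ge1.\qquad\text{(type-II)} \tag{23}
$$

We draw the following conclusions.

- The argument of Sec. 3.1 applies unchanged. Take a basis $L_i$ that is complete for generic $s'\ne s''$, and write $\langle S_{\mathcal B}\rangle=\sum_i\Delta_iL_i$. Every extraction, in any frame with $q^+=0$, gives

$$
F_j(q^2)=\frac{N_c}{16\pi^2}\int\frac{ds'\,ds''}{\sqrt{-q^2\Lambda}}\,\Phi'(s')\Phi''(s'')\,\Delta_j(s',s'',q^2), \tag{24}
$$

where the integral runs over the nonempty shells. If an extraction has singular coefficients, such as $1/q^-$, the shell integral is to be done first. The equality proved in Ref. [12] is the case of $P\to P$ with the vector current.

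- Any of the terms (12) may be kept or dropped without changing Eq. (24). Different ways of reducing the trace, which disagree in the type-I scheme [10], therefore agree in the type-II scheme for a given basis.

- The SLF statement also holds for more than two constituents, and in particular for baryons. Write each WF as $\prod_ix_i^{-1/2}$ times a covariant function of the on-shell momenta. The overlap measure is then $x_1^{-2}\prod_{i\ge2}dx_i\,d^2k_{i\perp}/x_i$. With $k_1'=p'-\sum_{i\ge2}k_i$, one has $k_1'^2-m_1'^2=x_1(p'^2-M_0'^2)$, and similarly for $k_1''$. On a shell, the measure is thus proportional to

$$
\delta_+(k_1'^2-m_1'^2)\,\delta_+(k_1''^2-m_1''^2)\prod_{i\ge2}d^4k_i\,\delta_+(k_i^2-m_i^2).
$$

This is Lorentz invariant and contains no $\omega$, so the shell average is covariant.

Combining Secs. 3.1 and 3.2, we have proved that

$$
\boxed{[\mathcal Q]_{\rm SLF}=[\mathcal Q]_{\rm val.}=[\mathcal Q]_{\rm full}}\qquad\text{(type-II)} \tag{25}
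$$

for all meson decay constants and space-like form factors. The common value is independent of the extraction, and all spurious form factors vanish.

The basis $L_i$ must be fixed before the replacement is made. For example, taking $Mf_V$ rather than $f_V$ as the coefficient changes $K_V$ into $K_VM_0/M$. This freedom is the counterpart of the subtraction terms of the dispersion approach [13], and Eq. (25) does not remove it. Nor does Eq. (25) imply Ward identities written with the physical masses.

### 3.3 Form factors in the time-like region

We use the mass-weighted contour introduced by Choi [12] for Gaussian $P\to P$ overlaps. What we add is its validity for all spins and a class of WFs, together with regularity at $q^2=0$.

Choose a basis in which the trace reduces with coefficients polynomial in $q^2$, such as the one defining $f_\pm$. Each form factor is then a finite sum of integrals of $W(s',s'',q^2)\,\Omega_{abc0}$ with the measure $dx\,d^2k'_\perp/(x^2\bar x)$. The weight $W$ includes $\Phi'\Phi''$.

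We assume that $W$ is holomorphic for ${\rm Re}\,s'>m_1'^2+m_2^2$ and ${\rm Re}\,s''>m_1''^2+m_2^2$. We also assume that it decreases faster than any power in every sector $|{\rm Im}\,s|\le K\,{\rm Re}\,s$ of these half-planes. Harmonic-oscillator WFs with the vertices of Ref. [7] qualify, since their singularities are real and lie at $s\le|m_1^2-m_2^2|$.

For real $q_\perp$, shift the integration variable so that

$$
k'_\perp=\ell+\frac{\bar xm_1'}{m_1'+m_1''}\,q_\perp,\qquad
k''_\perp=\ell-\frac{\bar xm_1''}{m_1'+m_1''}\,q_\perp. \tag{26}
$$

Now keep $\ell$ real and let $q_\perp$ be complex, with $|{\rm Im}\,q_\perp|<m_1'+m_1''$. Put $v={\rm Re}\,k'_\perp$ and $\eta=|{\rm Im}\,k'_\perp|/\bar x<m_1'$. Then

$$
\begin{aligned}
{\rm Re}\,s'&=\frac{v^2}{x\bar x}+\eta^2+\frac{m_1'^2-\eta^2}{x}+\frac{m_2^2}{\bar x}
\;\ge\; m_1'^2+m_2^2+2m_2\sqrt{m_1'^2-\eta^2},\\
|{\rm Im}\,s'|&\le\frac{2|v|\eta}{x}\le\frac{\eta}{\sqrt{m_1'^2-\eta^2}}\,{\rm Re}\,s'.
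\end{aligned} \tag{27}
$$

The same bounds hold for $s''$. Moreover, $1/x$, $1/\bar x$ and $\ell^2$ are bounded by a multiple of ${\rm Re}\,s'$, locally uniformly in $q_\perp$. The integral of $W$ times any polynomial in $x$ and $k'_\perp$ is therefore holomorphic in $q_\perp$.

The functions $\Omega_{abc0}$ also contain inverse powers of $q^2$, but these leave no pole. At $w=0$ we have $u_q=-u_\perp\cdot q_\perp$ and $u^2=-u_\perp^2$, and $\mathcal G_{\mathcal B}$ is the part even in $y$ of

$$
\exp\big[\tfrac x2(u_P+u_q)-u_\perp\cdot k'_\perp\big].
$$

The integral of $W\,x^a(u_\perp\cdot k'_\perp)^n$ is holomorphic near $q_\perp=0$ and invariant under $O(2)$. Its Taylor terms are therefore polynomials in the independent invariants $u_\perp^2$, $u_\perp\cdot q_\perp$ and $q_\perp^2$. No negative power of $q^2$ occurs.

Setting $q_\perp=(i\sqrt{q^2},0)$, we conclude that the form factors are holomorphic for

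$$
|{\rm Re}\sqrt{q^2}|<m_1'+m_1''. \tag{28}
$$

The spurious and zero-mode integrals continue in the same way. They vanish for $q^2<0$, so they vanish throughout this region. Thus Eq. (25) holds over the whole semileptonic range whenever $M'-M''<m_1'+m_1''$.

### 3.4 Covariance of the CLF quark model: a necessary and sufficient condition

We now drop Eq. (4) and allow any vertex function $\chi(x,t)$. We also allow any continuous replacement $M^2\to\mathcal M^2(x,t)$, for which Eq. (6) gives

$$
Z_2=\bar x\mathcal M^2-xs+m_1^2-m_2^2. \tag{29}
$$

The type-I and type-II schemes correspond to $\mathcal M^2=M^2$ and $\mathcal M^2=s$, respectively.

Let $\varrho=\chi/\bar x$ be continuously differentiable and tend to zero as $x\to1$. Assume that $|\varrho|$, $|\partial_x\varrho|$ and $|Z_2\varrho|$ are bounded by $Ke^{-\epsilon\sqrt t}$ for some $K,\epsilon>0$. Gaussian WFs satisfy these assumptions in both schemes.

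By Eq. (7), the $B$ functions linear in $\omega$ are, up to nonzero constants,

$$
B_{ac}=x^at^cZ_2+\frac{a}{c+1}\,x^{a-1}t^{c+1},\qquad a\ge1,\ c\ge0, \tag{30}
$$

with $B_{10}=2B_1^{(2)}$. The covariance condition of Ref. [3], extended to all ranks, is

$$
\int dx\,dt\,\varrho\,B_{ac}=0\qquad\text{for all }a\ge1,\ c\ge0. \tag{31}
$$

Define $T(x,t)=\int_t^\infty\varrho(x,t')\,dt'$. Integrate the second term of Eq. (30) by parts, first in $t$ and then in $x$. The boundary terms vanish because $a\ge1$ and $T\to0$ as $x\to1$. We obtain

$$
\int dx\,dt\,\varrho\,B_{ac}=-\int dx\,dt\,x^at^c\,\Xi,\qquad \Xi=\partial_xT+Z_2\,\partial_tT. \tag{32}
$$

Suppose that Eq. (31) holds. By the Weierstrass theorem, $\int dt\,t^c\,\Xi=0$ for every $x$ and $c$. Since $\Xi$ decreases exponentially in $|k_\perp|$, its Fourier transform in $k_\perp$ is real-analytic. All its Taylor coefficients vanish, so $\Xi=0$. The reverse implication is immediate. Hence Eq. (31) holds **if and only if**

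$$
\boxed{\partial_xT+Z_2\,\partial_tT=0.} \tag{33}
$$

This criterion has the following consequences.

- **The type-II replacement is unique.** For $\chi=\Phi(s)/x$, we have $T=\int_s^\infty\Phi\,ds$. Equations (15) and (29) then give $\Xi=\chi\,(s-\mathcal M^2)$. Covariance at all ranks forces $\mathcal M^2=M_0^2$ wherever the WF is nonzero. This applies to each WF individually, so no choice of its shape or of the masses can rescue another replacement.

- **The type-II scheme requires rotational symmetry.** For $\mathcal M^2=s$, the characteristics $dt/dx=Z_2$ are the shells (15), which are connected. Equation (33) says that $T$ depends only on $s$. Equivalently, $x\chi$ depends only on $M_0$. The property whose importance was noticed in Ref. [11] is thus necessary as well as sufficient.

- **The type-I scheme requires $\chi=g(\hat N_1)$.** For $\mathcal M^2=M^2$, the characteristics are the curves
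$$t=\bar x(xM^2-\hat N_1-m_1^2)-xm_2^2$$
of constant $\hat N_1$. They are connected because $t$ is concave in $x$. Equation (33) is then equivalent to $\chi$ being a function of $\hat N_1$ alone. The multipole vertices of Ref. [3] belong to this class. The same dependence was found by Hwang and Müller [14] as a sufficient condition for polynomiality of generalized parton distributions.

- **No type-I WF works for both constituents.** Require Eq. (31) for the same WF $x\chi$ with either constituent as the spectator. With $\nu_1=x(M^2-s)$ and $\nu_2=\bar x(M^2-s)$, the previous item gives
$$(M^2-s)\,x\chi=\nu_1g(\nu_1)=\nu_2\tilde g(\nu_2).$$
Away from $s=M^2$, the variables $\nu_1$ and $\nu_2$ are independent coordinates. So $(M^2-s)x\chi$ is constant on each of the regions $s>M^2$ and $s<M^2$. Exponential decrease makes the first constant zero, and continuity makes the second zero. Hence $\chi=0$.

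- **The lowest-rank violation has a closed form.** The type-I and type-II values of $2B_1^{(2)}$ differ by $x\bar x(M^2-s)$. Using Eq. (16) in the formulas of Ref. [7], we obtain

$$
[f_V]^{\lambda=0}_{\rm full}-[f_V]^{\lambda=\pm}_{\rm full}
=\frac{2N_c}{M}\int\frac{dx\,d^2k_\perp}{(2\pi)^3}\,\Phi\,\frac{M_0\,(M^2-M_0^2)}{M_0+m_1+m_2}.\qquad\text{(type-I)} \tag{34}
$$

For $\Phi>0$, this vanishes at exactly one value of $M$ and is negative whenever $M\le m_1+m_2$.

Equation (19) also explains why zero modes occur when the physical masses are kept. Let $\chi'$ and $\chi''$ be smooth, rapidly decreasing functions of $\hat N_1'$ and $\hat N_1''$, respectively. The rotation generated by $\mathcal D$ preserves these functions and the measure $dx\,d^2k'_\perp/\bar x\propto d^4k_2\,\delta_+(k_2^2-m_2^2)$. The active quark is now off shell, however, and the circles can cross $x=0$. Since $\mathcal Dx=2y$,

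$$
\int\frac{dx\,d^2k'_\perp}{\bar x}\,\chi'\chi''\,\mathcal DH=-2\int d^2k'_\perp\,\big[y\,\chi'\chi''H\big]_{x=0}. \tag{35}
$$

By Eq. (18), the polynomial $H$ belonging to $\Omega_{abcj}$ with $1\le j\le a$ is divisible by $x^{a-j+1}$. Thus all $B$ functions of the transition integrate to zero for these vertices. The $C$ functions leave an end-point term, which the zero mode cancels. In the type-II scheme the circles never reach $x=0$, so no such term arises.

## 4 SUMMARY

We have studied the self-consistency and covariance of the SLF and CLF quark models at arbitrary tensor rank. Our results are as follows.

- All spurious and zero-mode terms are total derivatives, as shown by Eqs. (14) and (19). In the type-II scheme they vanish on each invariant-mass shell.
- The numerical relation (2) is an exact identity for all meson spins, all local one-body currents and all rotationally symmetric WFs. For a fixed basis of Lorentz structures, the results do not depend on the current component, the polarization or the choice of $q^+=0$ frame.
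- For WFs with the analyticity stated in Sec. 3.3, the identity extends to the time-like region (28), and the form factors are regular at $q^2=0$.
- The two-point covariance conditions of all ranks are equivalent to Eq. (33). For rotationally symmetric WFs, $M\to M_0$ is the only solution. In the type-I scheme, no exponentially decreasing WF satisfies them for both constituents.

These results concern the internal consistency of the one-body approximation. They leave open the choice of basis and the size of many-body currents.
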